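\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\bsq}{\hfill$\blacksquare$}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf A Short Proof That the EKG Sequence Is a Permutation of Linear Growth} \bigskip \\

{\bf Abstract}
\end{center}

The EKG sequence starts with $1,2$ and then always moves to the least unused positive integer that shares a prime factor with the current term. Lagarias, Rains and Sloane proved that it is a permutation of the positive integers whose $n$-th term satisfies $n/260 \le a(n) \le 14n$. We derive all three assertions from one inequality: as long as $m$ has not appeared, no term exceeds $12m$. This gives the stronger bounds $n/12 \le a(n) \le 12n$ for every $n \ge 1$. The inequality is proved by counting the crossings of the level $3m$. No sieve or machine computation is needed, and the only estimate for primes comes from the fact that all but one of them are odd.

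\section{Introduction}

Put $a(1)=1$ and $a(2)=2$. For $n \ge 2$, let $a(n+1)$ be the least positive integer that differs from $a(1),\ldots,a(n)$ and is not coprime to $a(n)$. The result is the {\em EKG sequence}
$$
1,\ 2,\ 4,\ 6,\ 3,\ 9,\ 12,\ 8,\ 10,\ 5,\ 15,\ 18,\ 14,\ 7,\ 21,\ 24,\ 16,\ 20,\ 22,\ 11,\ 33,\ \ldots,
$$
which is due to Jonathan Ayres and is entry A064413 of [OEIS].

Lagarias, Rains and Sloane [Lagarias et~al.\ 2002] showed that every positive integer occurs, and that
\begin{equation}\label{LRS}
\frac{n}{260} \le a(n) \le 14n \qquad (n \ge 1).
\end{equation}
They treat the permutation property and the two bounds separately. For each bound they follow the sequence into and out of a window of multiples of a prime, deduce that a certain set of primes has a large sum of reciprocals, and sieve by that set. Both bounds also rely on finite computations.

Later, Hofman and Pilipczuk [Hofman and Pilipczuk 2008] proved that each odd prime $p$ occurs in the pattern $2p,p,3p$, and that $a(n) \sim n$ once the terms $p$ and $3p$ are replaced by $2p$. For large $n$ this says more than (\ref{LRS}) or the bounds below, but as a limit statement it does not supply explicit constants valid for all $n$.

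Here we prove the permutation property and a stronger form of (\ref{LRS}) by a single count. Several ingredients come from the two papers just cited. Lemmas~\ref{Ldiv} and~\ref{Lprime} are variants of Lemmas~1, 6 and~8 of [Lagarias et~al.\ 2002] (in the arXiv numbering). That paper also has the ideas of balancing entries against exits and of using a missing even number to force exits. The principle behind Lemma~\ref{Lcross}, that a given prime can carry the sequence upward across a fixed level only once, is as we recall the main tool of Hofman and Pilipczuk, and we claim no originality for it. Everything we use from these sources is proved below.

Two choices make the proof short. First, we compare the terms with a missing number $m$ instead of with the index $n$, so that one inequality gives all three assertions. Second, we work at a height that can be reached only from composite terms. Passing to least prime factors then puts both sides of the count on the scale $\sqrt m$, where trivial estimates suffice.

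Section~2 contains two lemmas on divisors and primes. The count is carried out in Section~3, and the theorem of Lagarias, Rains and Sloane is deduced in Section~4. Section~5, which is not needed for that theorem, finds the best asymptotic constant in our inequality.

\section{Divisors and primes}

Write $A_t=\{a(1),\ldots,a(t)\}$. The terms are distinct, so $A_t$ has $t$ elements. We use the minimality in the definition in the following form, valid for all positive integers $k$ and $t$:
\begin{equation}\label{G}
\mbox{if $k \notin A_t$ and $\gcd\{k,a(t)\}>1$, then $a(t+1) \le k$.}
\end{equation}

\begin{lemma}\label{Ldiv}
If $k$ divides $a(t)$ and $k \notin A_t$, then $\{1,\ldots,k-1\} \subseteq A_t$ and $a(t+1)=k$. In particular, every divisor of $a(t)$ lies in $A_{t+1}$.
\end{lemma}

\paragraph{Proof.}
We use induction on $t$. For $t \le 2$ there is no such $k$. Let $t \ge 3$ and write $a(t)=dk$. Since $k \notin A_t$, we have $1<k<a(t)$, and (\ref{G}) shows that $k$ is coprime to $a(t-1)$. But $dk$ is not coprime to $a(t-1)$, so $\gcd\{d,a(t-1)\}>1$.

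If $1 \le j<k$, then $dj<a(t)$, so $dj \in A_{t-1}$ by (\ref{G}), and hence $j \in A_t$ by the induction hypothesis. Thus $k$ is the least positive integer outside $A_t$. It shares a factor with $a(t)$, so $a(t+1)=k$. \bsq

\begin{lemma}\label{Lprime}
If $a(t)=p$ is prime, then $\{1,\ldots,p\} \subseteq A_t$ and $a(t+1) \le 3p$.
\end{lemma}

\paragraph{Proof.}
For $t=2$ this holds because $a(3)=4$. If $t \ge 3$, then $p$ divides $a(t-1)$, and Lemma~\ref{Ldiv} gives the first assertion. By the same lemma, any multiple of $p$ that precedes $p$ is immediately followed by $p$, so there is only one such multiple. Hence $2p$ or $3p$ lies outside $A_t$, and (\ref{G}) gives the second assertion. \bsq

\section{A linear bound in terms of a missing number}

The central inequality is the following.

\begin{theorem}\label{Tkey}
If the positive integer $m$ is not in $A_n$, then every element of $A_n$ is at most $12m$.
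\end{theorem}

\paragraph{Remark.}
Before the sequence can pass $12m$, it must use all the multiples up to $12m$ of some prime $q \le \sqrt{12m}$. While $m$ is missing, each even multiple above $3m$ sends the sequence back below $3m$. We show that it cannot climb up again that many times. \medskip

Call an index $t$ an {\em upcrossing} of $x$ if $a(t) \le x<a(t+1)$, and a {\em downcrossing} of $x$ if $a(t+1) \le x<a(t)$. Let $\pi(z)$ be the number of primes not exceeding $z$.

\begin{lemma}\label{Lcross}
For $x \ge 1$, there are at most $\pi(\sqrt{x})$ upcrossings $t$ of $x$ for which $a(t)$ is composite.
\end{lemma}

\paragraph{Proof.}
If $s<t$ are upcrossings of $x$, then $a(t) \notin A_s$ and $a(t) \le x<a(s+1)$. By (\ref{G}), $a(s)$ and $a(t)$ are coprime. So the composite terms in question have distinct least prime factors, and each of these factors is at most $\sqrt{x}$. \bsq

\paragraph{Proof of Theorem~\ref{Tkey}.}
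Suppose the conclusion fails, and let $a(N+1)$ be the first term greater than $12m$. Then $m \notin A_{N+1}$, and in particular $m \ge 2$. Every index $t \le N$ has two properties.

\medskip
\noindent(P1) {\em If $a(t)$ is even, then $a(t+1) \le 2m$.}
Indeed, $2m \notin A_t$, since otherwise Lemma~\ref{Ldiv} would put $m$ in $A_{t+1}$. Now apply (\ref{G}).

\medskip
\noindent(P2) {\em If $a(t+1)>3m$, then $a(t)$ is composite.}
Indeed, the term $1$ is followed by $2$. If $a(t)=p$ is prime, then Lemma~\ref{Lprime} gives $p<m$ and $a(t+1) \le 3p<3m$.

\medskip
Put $z=\sqrt{3m}$, so that $z>2$. Let $U$ and $D$ be the numbers of upcrossings and downcrossings of $3m$ among the indices $t \le N$. The two kinds of crossing alternate, and $a(1) \le 3m<a(N+1)$, so $U=D+1$.

By (P2), $a(N)$ is composite, so it has a prime factor $q \le \sqrt{12m}=2z$. Every multiple of $2q$ in the interval $(3m,12m]$ is less than $a(N+1)$ and shares the factor $q$ with $a(N)$. By (\ref{G}) it equals $a(t)$ for some $t \le N$, and by (P1) this $t$ is a downcrossing of $3m$. The interval has length $9m=3z^2$, so
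\begin{equation}\label{many}
U = D+1 \ge \left\lfloor \frac{3z^2}{2q} \right\rfloor +1 > \frac{3z^2}{2q} \ge \frac{3z}{4}.
\end{equation}

On the other hand, (P2) shows that $a(t)$ is composite at each of these $U$ upcrossings. Apply Lemma~\ref{Lcross}, and note that up to $z$ there are no more primes than odd numbers (count $1$ in place of $2$). We obtain
\begin{equation}\label{few}
U \le \pi(z) \le \frac{z+1}{2} < \frac{3z}{4},
\end{equation}
which contradicts (\ref{many}). \bsq

\section{The sequence is a permutation of linear growth}

The next statement contains Theorems~1, 2 and~3 of [Lagarias et~al.\ 2002].

\begin{theorem}\label{Tmain}
Every positive integer occurs exactly once in the EKG sequence, and
$$
\frac{n}{12} \le a(n) \le 12n \qquad \mbox{for all $n \ge 1$.}
$$
\end{theorem}

\paragraph{Proof.}
For any $m \ge 1$, the set $A_{12m+1}$ has an element greater than $12m$, so it contains $m$ by Theorem~\ref{Tkey}. Since the terms are distinct, $m$ occurs exactly once.

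Both bounds are clear for $n=1$, so let $n \ge 2$. If $a(n)>n$, then some $m \le n$ is missing from $A_n$, and Theorem~\ref{Tkey} gives $a(n) \le 12m \le 12n$. This proves the upper bound.

Finally, $a(n)$ is missing from $A_{n-1}$. By Theorem~\ref{Tkey}, the $n$ distinct positive integers $a(1),\ldots,a(n)$ are all at most $12a(n)$. Hence $n \le 12a(n)$. \bsq

\section{The best asymptotic constant}

For $m \ge 2$, let $M(m)$ be the largest term that precedes $m$. Theorem~\ref{Tkey} says that $M(m) \le 12m$, where $12$ was chosen to keep the arithmetic simple. The same count gives the sharp asymptotic constant. In this section only, we use the prime number theorem, $\pi(x) \sim x/\log x$.

\begin{theorem}\label{Tsharp}
For $m \ge 2$ we have $M(m) \le 3m+4\sqrt{3m}\;\pi(\sqrt{3m})$. Moreover,
$$
\limsup_{m \to \infty} \frac{M(m)}{m}=3.
$$
\end{theorem}

\paragraph{Proof.}
Put $z=\sqrt{3m}$ and $y=3m+4z\pi(z)$. If $y \ge 12m$, then $M(m) \le y$ by Theorem~\ref{Tkey}. Otherwise, repeat the proof of that theorem with $a(N+1)$ the first term greater than $y$. We still have $q \le 2z$, so $(3m,y]$ contains at least $\pi(z)$ multiples of $2q$. Then $U \ge \pi(z)+1$, contrary to (\ref{few}). This proves the inequality. Since $\pi(z)=o(z)$, the upper limit is at most $3$.

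Conversely, let $a(t)=p$ be an odd prime, and let $p'$ be the least prime greater than $p$. The terms $a(t-1)$ and $a(t+1)$ are distinct proper multiples of $p$, so one of them is at least $3p$. By Lemma~\ref{Lprime}, $p'$ occurs after $p$, and it is not the composite term $a(t+1)$. Therefore $M(p') \ge 3p$. The prime number theorem gives $p'/p \to 1$, so the upper limit is at least $3$. \bsq

\section*{References}

\begin{description}
\item[{[Hofman and Pilipczuk 2008]}]
P. Hofman and M. Pilipczuk,
A few new facts about the EKG sequence,
{\em J. Integer Sequences}, {\bf 11} (2008), Article 08.4.2.

\item[{[Lagarias et~al.\ 2002]}]
J. C. Lagarias, E. M. Rains and N. J. A. Sloane,
The EKG sequence,
{\em Experimental Math.}, {\bf 11} (2002), 437--446; arXiv:math/0204011.

\item[{[OEIS]}]
OEIS Foundation Inc.,
{\em The On-Line Encyclopedia of Integer Sequences},
entry A064413, {\tt https://oeis.org/A064413}.
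\end{description}

\end{document}
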